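\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}\newcommand{\E}{\mathbb E}\newcommand{\Pp}{\mathbb P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Sc}{\mathcal S}
\newcommand{\SL}{SL(2,\R)}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The clock--Poisson transition in random polymer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

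\begin{abstract}
We determine the unfolded local eigenvalue statistics (LES) of Bernoulli random polymer models across the whole transition at a critical energy $E_c$. Let $L$ be the length of the box, $\gamma$ the Lyapunov exponent, and $E_L\to E_c$ the reference energy. The LES is clock if $L\gamma(E_L)\to0$ and Poisson if $L\gamma(E_L)\to\infty$, however slowly. In between, it is the Schr\"odinger point process of Kritchevski, Valk\'o and Vir\'ag, up to a random translation. We assume neither a nonresonance condition nor any regularity of the integrated density of states. We also give necessary and sufficient conditions for both parts of a theorem of Hislop and Nakano. At a fixed energy of the spectrum that is not a gap edge, the LES is Poisson exactly when the transfer matrices satisfy Furstenberg's conditions. At a critical energy, the clock is uniform exactly when an explicit phase is irrational.
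\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the problem}

Random polymer models have pure point spectrum \cite{DG,DSS}, but their localization length diverges at finitely many critical energies. Jitomirskaya, Schulz-Baldes and Stolz \cite{JSS} found regular level spacing within distance $L^{-1/2-\alpha}$ of a critical energy. They expected Poisson statistics outside the critical window and left open what happens at its boundary. Hislop and Nakano \cite{HN} proved clock statistics inside the window under nonresonance conditions. They also proved Poisson statistics at fixed noncritical energies, under an unverified hypothesis on the integrated density of states (IDS).

This paper covers every scale between these two regimes, with no such hypotheses. It also determines exactly when each of the two fixed-energy conclusions holds.

\subsection{The random dimer model}
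In the basic example the potential is constant on the pairs $\{2k,2k+1\}$, where it equals $\pm V$ with probability $p_\pm$. Let $0<V<1$. The critical energies are $\pm V$. At a reference energy $V+\varepsilon_L$ with $\varepsilon_L\to0$, our results say that the LES is clock if and only if $\sqrt L\,\varepsilon_L\to0$, and Poisson if and only if $\sqrt L\,|\varepsilon_L|\to\infty$. If $\sqrt L\,\varepsilon_L\to\lambda$, it is a random translate of the process $\Sc_\tau$ defined below, with
\begin{equation}\label{eq:dimer}
\tau=\frac{p_+V^2\lambda^2}{4p_-(1-V^2)}.
\end{equation}

\subsection{Random polymer models and their transfer matrices}
For $\sigma=\pm$, the polymer $\sigma$ is a string of $L_\sigma$ sites with given hopping terms $t>0$ and potentials $v\in\R$. Let $(\omega_k)$ be iid signs with $\Pp(\omega_k=\sigma)=p_\sigma\in(0,1)$. Concatenating the polymers $\omega_k$, with $\omega_0$ starting at site $0$, defines
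\[
(H\psi)(j)=-t(j+1)\psi(j+1)-t(j)\psi(j-1)+v(j)\psi(j).
\]
Write $\av{c}=p_+c_++p_-c_-$ and $\bar L=\av{L_\pm}$. Solutions of $H\psi=E\psi$ are propagated by the matrices
$\frac1t\left(\begin{smallmatrix}v-E&-t^2\\1&0\end{smallmatrix}\right)$, acting on $(t(j)\psi(j),\psi(j-1))$. Let $T^E_\sigma$ be their product over the polymer $\sigma$, and set
\[
A_k^E=T^E_{\omega_{k-1}}\cdots T^E_{\omega_0},\qquad \gamma(E)=\lim_{k\to\infty}(k\bar L)^{-1}\,\E\log\|A^E_k\|.
\]
We exclude only the degenerate models in which $T_+^E$ and $T_-^E$ commute for every $E$.

\begin{defn}
An energy $E$ is \emph{critical} if the closed group generated by $T_\pm^E$ is compact. It is \emph{regular} if this group is noncompact and preserves no finite set of lines. Otherwise it is \emph{exceptional}.
\end{defn}

The critical energies are those of \cite{JSS,HN}: some $M\in\SL$ conjugates $T^E_\pm$ to rotations by angles $\eta_\pm$. At a critical energy we put
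\[
\Delta=L_-\eta_+-L_+\eta_-.
\]

All but finitely many energies are regular. Indeed, at any other energy the matrices share a complex eigenvector or one of them exchanges two lines. Hence the polynomial $\det[T_+^E,T_-^E]\cdot\tr T_+^E\cdot\tr T_-^E$ vanishes there. If its first factor vanished identically, the matrices would commute whenever $T_+^E$ is elliptic, and so for all $E$.

\subsection{Main results on eigenvalue statistics}
Let $E_j(L)$ be the eigenvalues of the Dirichlet restriction of $H$ to $\{0,\dots,L-1\}$. Let $N$ be the IDS, which is continuous. The unfolded process at $E$ is
\[
\xi_L^E=\sum_{j=1}^L\delta_{L(N(E_j(L))-N(E))}.
\]
We work in the almost sure spectrum with the gap edges removed:
\[
\Sigma^\circ=\{E:\ N(E-\varepsilon)<N(E)<N(E+\varepsilon)\text{ for all }\varepsilon>0\}.
\]

Let $Z=B_1+iB_2$, with $B_1,B_2$ independent standard Brownian motions. For $\tau\ge0$ and $x\in\R$ solve
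\begin{equation}\label{eq:phi}
d\varphi^x=\pi x\,dt+\sqrt\tau\,\im\bigl(e^{-2i\varphi^x}dZ\bigr),\qquad\varphi^x(0)=0,
\end{equation}
and set $\Sc_\tau=\{x:\varphi^x(1)\in\pi\Z\}$. Let $\Sc^*_\tau$ be its translate by an independent uniform variable on $[0,1)$. Then $2\pi\Sc_\tau^*$ is the process $\mathsf{Sch}^*_{8\tau}$ of \cite{KVV}. A \emph{clock process} is a random translate of $\Sc_0=\Z$, and $\Sc_0^*$ is the \emph{uniform} clock process. We write $\Sc_\infty^*$ for the Poisson process of unit intensity.

For $0<\tau<\infty$, a random translate of $\Sc_\tau$ is neither Poisson nor clock. Its number variance is bounded by \eqref{eq:phi}, and it has arbitrarily long gaps with positive probability \cite{KVV}.

Let $\mathrm d$ metrize convergence in distribution for the vague topology.

\begin{theorem}[The transition]\label{thm:A}
Let $E_c$ be critical. Then $E_c\in\Sigma^\circ$, and $\gamma(E_c+\varepsilon)\sim C\varepsilon^{2r}$ for some $C>0$ and some integer $r\ge1$. Let $E_L\to E_c$ and $L\gamma(E_L)\to\tau\in[0,\infty]$.
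\begin{enumerate}
\item \textbf{Delocalization.} If $\tau<\infty$, then $\mathrm d(\xi_L^{E_L},\Sc_\tau+\Theta_L)\to0$. Here $\Theta_L$ is independent of $\Sc_\tau$ and has the law of the explicit phase \eqref{eq:Theta}. If $\Delta\notin\pi\Q$, then $\xi_L^{E_L}$ converges to $\Sc^*_\tau$.
\item \textbf{Localization.} If $\tau=\infty$, then $\xi_L^{E_L}$ converges to the Poisson process $\Sc^*_\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Fixed energies]\label{thm:B}
Let $E_0\in\Sigma^\circ$.
\begin{enumerate}
\item If $E_0$ is critical, every limit point of $\xi_L^{E_0}$ is a clock process. The sequence converges to the uniform clock process if and only if $\Delta\notin\pi\Q$.
\item The sequence $\xi_L^{E_0}$ converges to the Poisson process $\Sc_\infty^*$ if and only if $E_0$ is regular. In that case so does $\xi_L^{E_L}$, for every $E_L\to E_0$.
\end{enumerate}
\end{theorem}

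\begin{corollary}[One-parameter scaling]\label{cor}
Let $K\subset\Sigma^\circ$ be compact and free of exceptional energies. If $\Delta\notin\pi\Q$ at each critical energy in $K$, then
\[
\lim_{L\to\infty}\ \sup_{E\in K}\ \mathrm d\bigl(\xi_L^E,\Sc^*_{L\gamma(E)}\bigr)=0.
\]
\end{corollary}

\begin{remarks}
(1) In \cite{HN}, clock limit points are obtained for $E_L-E_c=CL^{-\delta}$, $\delta>1/2$, when $|\av{e^{2i\eta}}|<1$ and $0<N(E_c)<1$. Poisson statistics are obtained at fixed energies, provided $N$ and $N^{-1}$ are H\"older continuous with exponents whose product exceeds $2/3$. Han \cite{Han} removed this last hypothesis for iid potentials. The ``if'' part of Theorem \ref{thm:B}(2) is the polymer analogue of Han's theorem. The main new points here are Theorem \ref{thm:A} and the converse statements.

(2) The process $\mathsf{Sch}_\tau$ was discovered in \cite{KVV} for iid potentials of size $L^{-1/2}$. Dumaz and Labb\'e treated both sides of the analogous transition for white noise potentials \cite{DL1,DL2}. For the limiting Dirac operator see \cite{DL3}.

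(3) If $L_+=L_-$, the condition $\Delta\notin\pi\Q$ is the condition $\eta_+-\eta_-\notin\pi\Q$ of \cite{HN}. For unequal lengths and boxes with a prescribed number of sites, the latter is not sufficient. Let the polymer $+$ be one site with $t=1$, $v=0$, and let $E_c=-2\cos\eta$ with $\eta\notin\pi\Q$. Give the polymer $-$ the hoppings $(t,t)$, $t\ne1$, and the potentials $(E_c(1-t^2),0)$. Then $T_-^{E_c}=(T_+^{E_c})^2$, so $\eta_+-\eta_-\notin\pi\Q$ but $\Delta\in\pi\Z$.

(4) Noncritical energies need not be Poisson, even for dimers. The dimer model with $0<V<1$ has exceptional energies only when $V=1/\sqrt2$, namely $\pm3/\sqrt2$ \cite{DG}, and these lie in $\Sigma^\circ$.

(5) Exceptional energies cannot be admitted in Corollary \ref{cor}. Take $v=0$, hoppings $(1,2)$ and $(2,1)$, and $p_+\neq p_-$. Then $0$ is exceptional and $\gamma(0)>0$, and $0\in\Sigma^\circ$ by \eqref{eq:poly} below. We do not identify the limit at exceptional energies. At regular gap edges, Section \ref{sec:loc} gives Poisson statistics for one-sided windows.
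\end{remarks}

\subsection{Outline and notation}
Section \ref{sec:deloc} proves the first parts of both theorems. Section \ref{sec:loc} proves the Poisson limits and the corollary. Section \ref{sec:sharp} rules out Poisson statistics at exceptional energies. The constants $c,C>0$ may change from line to line. The abbreviation w.h.p.\ means with probability tending to one. All convergence proofs also apply along subsequences of $L$.

\section{Delocalization: the LES in the critical window}\label{sec:deloc}

\subsection{Pr\"ufer phases}
Identify $\R^2$ with $\C$, and let $J$ be multiplication by $i$. A matrix $A\in\SL$ acts on the circle $\R/\pi\Z$ of directions. Any lift $F:\R\to\R$ of this action commutes with translation by $\pi$ and satisfies
\begin{equation}\label{eq:osc}
F'(\theta)=|Ae^{i\theta}|^{-2},\qquad |F(\theta)-F(\theta')-(\theta-\theta')|<\pi .
\end{equation}
Differentiating a product $T$ of single-site matrices gives
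\begin{equation}\label{eq:Q}
T^{-1}\partial_ET=JQ,\qquad z\cdot Qz=\sum_j\psi(j)^2,
\end{equation}
where $\psi$ is the solution with initial data $z$ and $j$ runs over the sites of the product. Thus $Q\ge0$ and $Q\ne0$, and $Q>0$ if there are at least two sites. In particular, lifts that are continuous in $E$ are nondecreasing in $E$. Fix such lifts of $T^E_\pm$, and let $F^E_{a,b}$ be their composition along $\omega_a,\dots,\omega_{b-1}$.

The box consists of $\nu=\nu_L$ complete polymers and a \emph{last piece}, which is a proper initial segment of $\omega_\nu$. Let $\beta(E)$ be a continuous lift of the direction that the last piece maps to $\pi/2$. It is nonincreasing, and only finitely many such functions occur. The eigenvalues are the solutions of
\begin{equation}\label{eq:ev}
F^E_{0,\nu}(0)-\beta(E)\in\pi\Z ,
\end{equation}
whose left side is strictly increasing in $E$.

For $E\le E'$ put $D_{a,b}(\theta)=F^{E'}_{a,b}(\theta)-F^E_{a,b}(\theta)$ and $D_k=D_{0,k}$. By monotonicity, $\lfloor D_k(\theta)/\pi\rfloor$ is nondecreasing in $k$. By \eqref{eq:osc}, $|D_{a,c}-D_{a,b}-D_{b,c}|\le2\pi$. Hence $\E D_k(\theta)$ is within $2\pi$ of a multiple of $k$, and \eqref{eq:ev} identifies the slope:
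\begin{equation}\label{eq:mean}
\bigl|\pi^{-1}\E D_k(\theta)-k\bar L\,(N(E')-N(E))\bigr|\le2 .
\end{equation}

\subsection{Modified Pr\"ufer variables}
Let $E_c$ be critical and $\varepsilon=E-E_c$. We let the frame of \cite{JSS} depend on the energy, so that the reflection coefficient has mean zero.

\begin{lemma}\label{lem:nf}
Near $E_c$ there are real-analytic functions $M(E)\in\SL$, $\eta_\sigma(E)\in\R$ and $b_\sigma(E)\in\C$ such that
\[
MT_\sigma^EM^{-1}z=e^{i\eta_\sigma}(a_\sigma z+b_\sigma\bar z),\qquad a_\sigma=\sqrt{1+|b_\sigma|^2},
\]
with $b_\sigma(E_c)=0$, $\av{b(E)}\equiv0$ and $\eta_\sigma'(E_c)>0$.
\end{lemma}

\begin{proof}
Every element of $\SL$ has the displayed form. Let $M_0$ conjugate $T_\pm^{E_c}$ to rotations, and put $P(w)z=\sqrt{1+|w|^2}\,z+w\bar z$. Let $b_\sigma(E,w)$ be the coefficient in the frame $P(w)M_0$. To first order in $w$ we have $b_\sigma(E_c,w)=(e^{-2i\eta_\sigma}-1)w$. If one of the matrices $T_\pm^{E_c}$ differs from $\pm I$, then $\av{e^{-2i\eta}}\ne1$. The implicit function theorem then solves $\av{b(E,w)}=0$ for $w=w(E)$.

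If both matrices are $\pm I$, then $L_\pm\ge2$, so $Q_\pm>0$ in \eqref{eq:Q}. Choose $M_0$ with $M_0J\av QM_0^{-1}=\alpha J$, $\alpha>0$. The function $\av{b(E,w)}/\varepsilon$ is analytic. At $E_c$ it is the coefficient of $\bar z$ in $\alpha P(w)JP(w)^{-1}z$, which is $-2i\alpha w+O(|w|^2)$. The implicit function theorem applies again.

Finally, let $\tilde T=MT_\sigma M^{-1}$ and $K=M'M^{-1}$. Then
$\tilde T^{-1}\tilde T'=MJQ_\sigma M^{-1}+(\tilde T^{-1}K\tilde T-K)$.
At $E_c$ the matrix $\tilde T$ is a rotation, so the bracket has no complex-linear part. Comparing complex-linear parts gives $\eta'_\sigma(E_c)=\frac12\tr\bigl((M^{-1})^{\mathsf T}Q_\sigma M^{-1}\bigr)>0$.
\end{proof}

Put $s(E)=\av{|b(E)|^2}^{1/2}$, a Lipschitz function with $s=O(|\varepsilon|)$. The analytic function $s^2$ is not identically zero, since otherwise $T_\pm^E$ would always commute. Hence $s^2\sim C\varepsilon^{2r}$. For $j=2,4$ put $\mu_j(E)=\av{e^{-ij\eta(E)}}$. If $\mu_j(E_c)=1$, then $e^{-ij\eta_\sigma(E_c)}=1$ for both $\sigma$, and $\mu_j'(E_c)=-ij\av{\eta'}\neq0$. So in all cases
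\begin{equation}\label{eq:nonres}
|1-\mu_j(E)|\ge c|\varepsilon|.
\end{equation}
This bound replaces the nonresonance conditions. Expansions like the next one appear in \cite{JSS} and, at resonances, in \cite{SB}.

\begin{lemma}\label{lem:exp}
Uniformly near $E_c$,
\[
\bar L\gamma(E)=\tfrac12s^2+O(s^3),\qquad \pi\bar L\,(N(E)-N(E_c))=\av{\eta(E)-\eta(E_c)}+O(s^3).
\]
\end{lemma}

\begin{proof}
In the frame $M(E)$, one polymer changes the complex logarithm of a vector with argument $\theta$ by
\begin{equation}\label{eq:log}
i\eta+\log(a+be^{-2i\theta})=i\eta+\tfrac12|b|^2+be^{-2i\theta}-\tfrac12b^2e^{-4i\theta}+O(s^3).
\end{equation}
Let $\theta_k$ be the successive arguments and $c_k=\E e^{-4i\theta_k}$. We claim that
\[
c_{k+1}=\mu_4c_k+O(|1-\mu_4|s).
\]
This is immediate if $\mu_4(E_c)\ne1$. Otherwise $e^{-4i\eta_\sigma}=1+O(\varepsilon)$ for both $\sigma$. As $\av b=0$, the error is then $O(|\varepsilon|s+s^2)$, and \eqref{eq:nonres} gives the claim.

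Summing over $k$ gives $\limsup_n|n^{-1}\sum_{k<n}c_k|\le Cs$ for $E\ne E_c$, uniformly in $\theta_0$. The mean rate of \eqref{eq:log} is therefore $i\av\eta+s^2/2+O(s^3)$. Its imaginary part gives the formula for $N$, by \eqref{eq:mean}. Its real part gives the formula for $\gamma$, because the average of $\log|Ae^{i\theta_0}|$ over $\theta_0$ is $\log\|A\|+O(1)$.
\end{proof}

This proves the first assertions of Theorem \ref{thm:A}. It also gives \eqref{eq:dimer}. For dimers $T_+^{V+\varepsilon}=-(I+\varepsilon J)+O(\varepsilon^2)$, while $T^V_-$ preserves the form $x^2+2Vxy+y^2$. Hence $|b_+|\sim|\varepsilon|V/\sqrt{1-V^2}$, and $\av b=0$ yields $s^2=|b_+|^2p_+/p_-$.

\subsection{The diffusion limit}
As in \cite{KVV}, we remove the fast rotation before passing to the limit. Let $n\to\infty$, $E_n\to E_c$ and $ns(E_n)^2\to2\tau<\infty$. Consider finitely many sequences $E_n^x$ with $n\av{\eta'(E_c)}(E^x_n-E_n)\to\pi x$. The same $x$ may occur for several of them. Put
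\[
\Phi_k=\sum_{j<k}\eta_{\omega_j}(E_n),\qquad G_k^x=e^{-i\Phi_k}M(E_n^x)A_k^{E_n^x}M(E_n^x)^{-1}.
\]
Let $\kappa_\sigma(k)$ count the signs $\sigma$ among the first $k$, and let $Y_k=(\kappa_+(k)-p_+k)/\sqrt n$.

\begin{proposition}\label{prop:sde}
The processes $G^x_{\lfloor nt\rfloor}$ converge jointly, together with their lifts, to the solutions of
\begin{equation}\label{eq:sde}
d(G^xz)=(i\pi x+\tau)\,G^xz\,dt+\sqrt\tau\;\overline{G^xz}\,dZ,\qquad G^x(0)=I.
\end{equation}
Jointly with them, $Y_{\lfloor nt\rfloor}$ converges to a Brownian motion independent of $Z$.
\end{proposition}

\begin{proof}
We have $G^x_{k+1}=(I+\Xi_k)G^x_k$, where, for $\sigma=\omega_k$,
\[
(I+\Xi_k)z=e^{i(\eta_\sigma(E^x_n)-\eta_\sigma(E_n))}\bigl(a_\sigma(E_n^x)z+b_\sigma(E_n^x)e^{-2i\Phi_k}\bar z\bigr).
\]
The coefficient of $z$ in $\Xi_kz$ is $i\eta_\sigma'(E_c)(E_n^x-E_n)+\frac12|b_\sigma(E_n)|^2+o(1/n)$. Its sum over $k<nt$ tends to $(i\pi x+\tau)t$ by the law of large numbers. The coefficient of $\bar z$ is $b_\sigma(E_n)e^{-2i\Phi_k}$, plus a martingale difference of size $O(1/n)$, plus $O(n^{-3/2})$. The last two terms are negligible.

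It remains to study the martingale $Z_k=\sum_{l<k}b_{\omega_l}(E_n)e^{-2i\Phi_l}$, which vanishes if $E_n=E_c$. Its predictable covariation with $\bar Z$ is $ks^2\to2\tau t$, for $k=\lfloor nt\rfloor$. Summing geometric series and using \eqref{eq:nonres}, we get
\[
\E\Bigl|\sum_{l<k}e^{-ij\Phi_l}\Bigr|^2\le k+\frac{4k}{|1-\mu_j|}\le\frac{Ck}{|\varepsilon|},\qquad j=2,4.
\]
So the predictable covariations of $Z$ with $Z$ and with $Y$ have second moments $O(ns^4/|\varepsilon|)$ and $O(s^2/|\varepsilon|)$. Both are $O(|\varepsilon|)$. The jumps tend to zero uniformly. By the martingale invariance principle \cite[Theorem 7.1.4]{EK}, $(Z_{\lfloor nt\rfloor},Y_{\lfloor nt\rfloor})$ converges to $\sqrt\tau Z(t)$ and an independent Brownian motion.

By \cite[Theorem 5.4]{KP}, solutions of a linear stochastic equation converge jointly with the driving semimartingales, provided these have bounded expected quadratic variation and drifts of bounded expected variation on compact time intervals. Both bounds hold for $\sum_k\Xi_k$. The lifts converge because the steps $\Xi_k$ tend to zero uniformly.
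\end{proof}

By It\^o's formula, $d\log(G^xz)=(i\pi x+\tau)dt+\sqrt\tau e^{-2i\arg(G^xz)}dZ$. So the argument solves the equation in \eqref{eq:phi}. For $|z|=1$, the variable $\log|G^x(1)z|$ is Gaussian with mean and variance $\tau$.

The argument $\psi$ of $G^0(t)^{-1}G^x(t)z$ solves $\psi'=\pi x|G^0(t)e^{i\psi}|^2$. Hence $\varphi^x(1)$ is continuous and strictly increasing in $x$.

Multiplying $dZ$ by a deterministic phase preserves its law. Thus the law of $(G^x)_x$ is invariant under conjugation by rotations, and $(\varphi^{x+y}(t)-\pi yt)_x$ has the law of $(\varphi^x(t))_x$. In particular,
\begin{equation}\label{eq:shift}
\{x:\varphi^x(1)\in\pi y+\pi\Z\}\overset{d}{=}\Sc_\tau+y .
\end{equation}

Next we show that the limit is independent of the rotation that was removed.

\begin{lemma}\label{lem:ind}
Suppose that either $\nu=n$ and $\mathcal G=\kappa_+(n)$, or $n=\lfloor L/\bar L\rfloor$, $\nu=\nu_L$ and $\mathcal G=(\kappa_+(\nu),\kappa_-(\nu),\omega_\nu)$. For every bounded continuous function $h$ of the lifts,
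$\E[h((G_\nu^x)_x)\mid\mathcal G]\to\E h((G^x(1))_x)$ in probability.
\end{lemma}

\begin{proof}
In both cases $\nu/n\to1$ in probability and $Y_\nu$ is tight. Given $\mathcal G$, all arrangements of the first $\nu$ signs are equally likely. Fix $t<1$ and $k=\lfloor nt\rfloor$. Take any sequence of values of $\mathcal G$ along which $\nu/n\to1$ and $Y_\nu$ converges. Relative to the product law, the conditional law of the first $k$ signs has density
\[
\frac{\mathrm{Bin}(\nu-k,p_+)\{\kappa_+(\nu)-\kappa_+(k)\}}{\mathrm{Bin}(\nu,p_+)\{\kappa_+(\nu)\}} .
\]
By the local limit theorem this is $g(Y_k)+o(1)$ uniformly, with $g$ bounded and continuous. By Proposition \ref{prop:sde}, the conditional expectation of $h((G^x_k)_x)$ tends to $\E h((G^x(t))_x)\,\E g(Y(t))$. The choice $h=1$ shows that the last factor is $1$. This proves the assertion at time $t$. Since the limiting paths are continuous, $\limsup_n\E|h((G^x_\nu)_x)-h((G^x_k)_x)|\to0$ as $t\uparrow1$.
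\end{proof}

\subsection{Proofs of Theorems \ref{thm:A}(1) and \ref{thm:B}(1)}
Let $n=\lfloor L/\bar L\rfloor$ and $E^x=E_L+\pi x/(n\av{\eta'(E_c)})$. Lemma \ref{lem:exp} gives $ns(E_L)^2\to2\tau$. Since $s(E^x)=O(n^{-1/2})$, it also gives $L(N(E^x)-N(E_L))\to x$ locally uniformly. As $N$ is monotone, we may replace $\xi_L^{E_L}$ by the set of $x$ for which $E^x$ is an eigenvalue.

Let $\tilde\alpha$ and $\tilde\beta$ be the images under $M(E_c)$ of the directions $0$ and $\beta(E_c)$. Define
\begin{equation}\label{eq:Theta}
\Theta_L=\pi^{-1}\bigl(\tilde\beta-\tilde\alpha-\kappa_+(\nu)\eta_+(E_L)-\kappa_-(\nu)\eta_-(E_L)\bigr)\bmod1 .
\end{equation}
This is a function of $\mathcal G$. By \eqref{eq:ev}, the number of points in $(x_1,x_2]$ is the increment between $x_1$ and $x_2$ of
\[
\bigl\lfloor\pi^{-1}(g^x_\nu(\tilde\alpha)-\tilde\alpha)-\Theta_L+o(1)\bigr\rfloor .
\]
Here $g^x_\nu$ is the lift of $G^x_\nu$, and the error tends to zero in probability.

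Pass to a subsequence on which $\Theta_L$ converges in law to some $\Theta$. By Lemma \ref{lem:ind} and rotation invariance, the expressions inside the brackets converge jointly to $\varphi^x(1)/\pi-\Theta$, up to a common integer, with $\Theta$ independent of $\varphi$. For all but countably many $x$, this limit is almost surely not an integer. Hence the counts converge jointly, and by \eqref{eq:shift} the limiting process is $\Sc_\tau+\Theta$. This proves $\mathrm d(\xi_L^{E_L},\Sc_\tau+\Theta_L)\to0$.

A possible value $(\kappa_+,\kappa_-,\sigma)$ of $\mathcal G$ has probability $\binom{\kappa_++\kappa_-}{\kappa_+}p_+^{\kappa_+}p_-^{\kappa_-}p_\sigma$. Replacing $(\kappa_+,\kappa_-)$ by $(\kappa_++L_-,\kappa_--L_+)$ preserves the last piece. It shifts $\Theta_L$ by $-\Delta/\pi+o(1)$. It multiplies the probability by $1+o(1)$, uniformly for $|\kappa_\pm-p_\pm n|\le n^{2/3}$. So the law of $\Theta$ is invariant under translation by $\Delta/\pi$ modulo $1$. It is therefore uniform if $\Delta\notin\pi\Q$.

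Conversely, let $E_L=E_c$ and $\Delta\in\pi\Q$. For a given last piece, the possible pairs $(\kappa_+,\kappa_-)$ differ by multiples of $(L_-,-L_+)/\gcd(L_+,L_-)$. So $\Theta_L$ takes a bounded number of values, and no limit is uniform. \qed

\section{Localization: the LES is Poisson outside the critical window}\label{sec:loc}

\subsection{A criterion for Poisson statistics}
Let $I_L=[E^0,E^d]$ be intervals shrinking to a point. Divide them at $L$-dependent energies $E^0\le\dots\le E^d$ such that
\[
L\,(N(E^i)-N(E^{i-1}))\to x_i<\infty,\qquad x=\textstyle\sum_ix_i .
\]
Distances between directions are taken in $\R/\pi\Z$. We use the following condition.

\medskip\noindent
\textbf{(M)} There are $m=m_L=o(L)$ and random directions $u,w$, depending on $L$ and on $\omega_0,\dots,\omega_{m-1}$, whose laws converge to measures without atoms. For every $\rho>0$, w.h.p., all the matrices $A_m^E$ with $E\in I_L$ map $\{\dist(\cdot,w)>\rho\}$ into $\{\dist(\cdot,u)<\rho\}$.

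\begin{theorem}\label{thm:P}
Under \textup{(M)}, the numbers of eigenvalues in the intervals $(E^{i-1},E^i]$ converge to independent Poisson variables with means $x_i$.
\end{theorem}

Poisson limits have been derived from the windings of a relative phase in \cite{AD,KN} and, for Bernoulli potentials, in \cite{Han}. Restarting at crossing times and subdividing the box are also used in \cite{Han}, together with stationary measures and contraction estimates at a fixed energy. Condition (M) involves no rate. This is what allows $\gamma$ to tend to zero and $L\gamma$ to diverge arbitrarily slowly.

\subsection{Loss of memory}
All indices, energies and angles below may depend on $L$. Let $u_a,w_a$ be the directions of (M) computed from $\omega_a,\dots,\omega_{a+m-1}$.

\begin{lemma}\label{lem:forget}
Let $b-a\ge m$, and let $E\le E'$ lie in $I_L$. Let $\theta,\theta'$ be functions of the signs before $a$, with $\theta'-\theta\to0$ in probability. Then, in probability,
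\[
\textup{(i)}\ \ \dist(F^E_{a,b}(\theta),u_{b-m})\to0,\qquad
\textup{(ii)}\ \ F^{E'}_{a,b}(\theta')-F^E_{a,b}(\theta)-D_{a,b}(0)\to0 .
\]
\end{lemma}

\begin{proof}
Put $q(\rho)=\limsup_L\sup_y[\Pp(\dist(y,u)\le\rho)+\Pp(\dist(y,w)\le\rho)]$. By (M), $q(\rho)\to0$ as $\rho\to0$. Part (i) follows, since $F^E_{a,b-m}(\theta)$ is independent of $w_{b-m}$.

For (ii), discard an event of probability at most $2q(2\rho)+o(1)$. Then the inclusion in (M) holds for the first $m$ polymers. Moreover $\theta$, $\theta'$ and some point of $\pi\Z$ lie in one component of $\{\dist(\cdot,w_a)>\rho\}\subset\R$. The images of this component under $F^{E''}_{a,a+m}$, $E''\in I_L$, have a connected union. So they lie in one interval $U$ of radius $\rho$ around a lift of $u_a$.

Since $D_{a,b}$ is $\pi$-periodic, the expression in (ii) is bounded by $|F^E_{a+m,b}(U)|+|F^{E'}_{a+m,b}(U)|$. For either of these maps $F$, independence gives
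\[
\E|F(U)|=\int_0^\pi\Pp\bigl(\dist(F^{-1}(y),u_a)\le\rho\bigr)\,dy\le\pi q(\rho)+o(1).
\]
Now let $\rho\to0$.
\end{proof}

From now on $D$ refers to the endpoints of $I_L$. Define the vector $X_{a,b}$ by
\[
X^i_{a,b}=\pi^{-1}\bigl(F^{E^i}_{a,b}(0)-F^{E^{i-1}}_{a,b}(0)\bigr)\ge0,\qquad |X_{a,b}|=\textstyle\sum_iX_{a,b}^i=D_{a,b}(0)/\pi .
\]
If $b-a\ge m$ and $c-b\ge m$, then, in probability,
\begin{equation}\label{eq:add}
\dist(X_{a,b},\Z^d)\to0,\qquad X_{a,c}-X_{a,b}-X_{b,c}\to0 .
\end{equation}
The first limit follows from (i). For the second, apply (ii) to the two phases at time $b$, after removing the nearest multiple of $\pi$ from their difference.

\subsection{Wegner and Minami estimates}
Let $n=\lfloor L/\bar L\rfloor$.

\begin{lemma}\label{lem:W}
If $k\ge m$ and $\limsup k/n\le t$, then $\limsup_L\sup_\theta\Pp(D_k(\theta)\ge\pi/2)\le tx$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:forget}(ii) it suffices to take $\theta=0$. Fix $j$. By \eqref{eq:add}, $|X_{0,jk}|$ is close in probability to the sum of $j$ independent copies of the integer nearest to $|X_{0,k}|$. Hence, by \eqref{eq:mean},
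\[
j\,\Pp(D_k(0)\ge\pi/2)\le\E|X_{0,jk}|+o(1)\le jtx+2+o(1).
\]
Divide by $j$ and let $j\to\infty$.
\end{proof}

In particular, $X_{a,b}\to0$ in probability if $m\le b-a=o(L)$.

\begin{lemma}\label{lem:Mi}
Let $k/n\to t$, where $t>0$ is small. Then $X_{0,k}$ is tight, and every limit point $X$ satisfies
\[
\E X^i=tx_i,\qquad \E\bigl[|X|;\,|X|\ge2\bigr]\le Ct^2 .
\]
\end{lemma}

\begin{proof}
Let $p_*=\min(p_+,p_-)$ and $\vartheta=tx/p_*<1/2$. Suppose that $D_j(0)$ first reaches $l\pi$ at time $j\le k$, where $l\ge1$. Put $\theta=F^{E^0}_{0,j-1}(0)$. Since $D_{j-1}(0)<l\pi$, monotonicity gives
\[
D_{k'}(0)\le l\pi+D_{j-1,k'}(\theta)\qquad(k'\ge j).
\]
Condition on $\omega_0,\dots,\omega_{j-1}$. This fixes $\theta$ and just one of the signs that enter $D_{j-1,k'}$. Fixing one sign multiplies probabilities by at most $1/p_*$. Lemma \ref{lem:W} and the monotonicity of $\lfloor D_k/\pi\rfloor$ therefore give
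\[
\Pp(D_k(0)\ge l\pi)\le(\vartheta+o(1))^l,\qquad
\Pp\bigl(D_k(0)\ge\pi,\ D_{k+m}(0)\ge\tfrac32\pi\bigr)\le\vartheta^2+o(1),
\]
with $o(1)$ independent of $l$. In the second bound the restarted block has length between $m$ and $k+m$, so the lemma applies to it. As $D_{k+m}(0)-D_k(0)\to0$ in probability, we get $\Pp(|X|\ge2)\le\vartheta^2$ and $\Pp(|X|\ge l+1)\le\vartheta^l$. This proves the second assertion.

The geometric tail makes $X_{0,k}$ uniformly integrable. Since $D$ is additive up to $2\pi$, so is $X_{0,jk}$ for each fixed $j$. By \eqref{eq:add} and \eqref{eq:mean}, $|j\,\E X^i-jtx_i|\le2$ for every $j$. Hence $\E X^i=tx_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:P}}
Put $n'=n-m-\lceil L^{2/3}\rceil$, and cut $[0,n')$ into $j$ almost equal blocks. By Lemma \ref{lem:Mi}, any limit point $X$ for one block has generating function
\[
\E\prod_iz_i^{X^i}=1+j^{-1}\sum_ix_i(z_i-1)+O(j^{-2}),\qquad 0<z_i\le1 .
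\]
The blocks are independent, and they are additive by \eqref{eq:add}. Letting $j\to\infty$ after $L\to\infty$ shows that $X_{0,n'}$ converges to the required Poisson vector.

It remains to treat the random end of the box. Let $u'\in[0,\pi)$ represent $u_{n'-m}$. By Lemma \ref{lem:forget}(i) there are $\rho_L\to0$ and random integers $W_i$ such that, w.h.p.,
\[
|F^{E^i}_{0,n'}(0)-u'-\pi W_i|\le\rho_L\quad\text{for all }i .
\]
For $|k-n|\le L^{2/3}$ it follows that $F^{E^i}_{0,k}(0)-\pi W_i$ lies in
\[
K_k=\bigl[F^{E^0}_{n',k}(u'-\rho_L),\,F^{E^d}_{n',k}(u'+\rho_L)\bigr].
\]
Let $\mathcal B_k$ be the event that $K_k$ meets $\beta(I_L)+\pi\Z$ for one of the finitely many functions $\beta$. By Lemmas \ref{lem:forget} and \ref{lem:W}, the length of $K_k$ and its distance from $u_{k-m}$ tend to zero in probability. The arcs $\beta(I_L)$ shrink too. Hence $\max_k\Pp(\mathcal B_k)\to0$.

We claim that $\Pp(\mathcal B_\nu)\to0$. If $L_+=L_-$, this holds because $\nu=n$. Otherwise note that $\mathcal B_k$ depends only on the signs from $n'-m$ on. Given these, the event $\nu=k$ confines the total length of the first $n'-m$ polymers to at most $\max L_\pm$ values. Each value has probability $O(L^{-1/2})$. Thus, for any fixed $R$,
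\[
\Pp(\mathcal B_\nu)\le\Pp(|\nu-n|>R\sqrt L)+CR\max_k\Pp(\mathcal B_k).
\]
The claim follows because $(\nu-n)/\sqrt L$ is tight.

Outside $\mathcal B_\nu$ the interval $K_\nu-\beta(I_L)$ avoids $\pi\Z$. By \eqref{eq:ev}, the number of eigenvalues in $(E^{i-1},E^i]$ is then $W_i-W_{i-1}=X^i_{0,n'}+o(1)$. \qed

\subsection{Verification of the criterion}
Let $A\in\SL$ with $\|A\|>1$. Let $w(A)$ be its most contracted direction, and $u(A)$ the image of its most expanded direction. Then $A$ maps $\{\dist(\cdot,w(A))>\rho\}$ to within $C\rho^{-1}\|A\|^{-2}$ of $u(A)$.

Let $E_L\to E_0\in\Sigma^\circ$, and fix $y_0<\dots<y_d$ with $y_0<0<y_d$. Put
\[
E^i=\max\{E:N(E)\le N(E_L)+y_i/L\}.
\]
Then $I_L$ contains $E_L$ and shrinks to $E_0$. Also $\xi_L^{E_L}((y_{i-1},y_i])$ counts the eigenvalues in $(E^{i-1},E^i]$. So Poisson convergence follows once (M) is verified.

\begin{proof}[Proof of Theorem \ref{thm:B}(2), sufficiency]
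Let $E_0$ be regular. By Furstenberg's theorem \cite[Part A, Chapter II]{BL}, $\|A^{E_0}_m\|\to\infty$ almost surely, and the laws of $u(A_m^{E_0})$ and $w(A_m^{E_0})$ converge to measures without atoms. For fixed $m$ we have $A^E_m\to A_m^{E_0}$ uniformly in $E\in I_L$. Hence (M) holds if $m_L\to\infty$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Let $s=s(E_L)$, so that $s\to0$ and $Ls^2\to\infty$. For fixed $\delta>0$, Lemma \ref{lem:exp} gives
\[
|N(E_L\pm\delta s^2)-N(E_L)|\ge c\,\delta s^2-O(s^3)\gg1/L .
\]
Therefore $|I_L|=o(s^2)$.

Fix $\tau'>0$ and take $m=\lfloor2\tau'/s^2\rfloor=o(L)$. Apply Proposition \ref{prop:sde} with $n=m$ to the two endpoints of $I_L$. Both correspond to $x=0$. In the frame $M(E_c)$, the functions $F^E_{0,m}-\Phi_m$ at the two endpoints thus converge uniformly, and jointly, to the lift of one and the same matrix $G=G^0(1)$. By monotonicity this holds for all $E\in I_L$ at once.

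By rotation invariance, $u(G)$ and $w(G)$ are uniformly distributed. Hence $w(G_m^0)$ is asymptotically uniform. So is $u(e^{i\Phi_m}G_m^0)=\Phi_m+u(G^0_m)$, by Lemma \ref{lem:ind}, because $\Phi_m$ is a function of $\kappa_+(m)$. Finally, $\log\|G\|$ dominates a Gaussian variable with mean and variance $\tau'$. A diagonal choice $\tau'=\tau'_L\to\infty$, made slowly enough, gives (M).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first show that the law of $\Sc^*_\tau$ is continuous in $\tau\in[0,\infty]$. Let $\tau_j\to\tau$ with $\tau_j<\infty$. Take a dimer model with $\arccos V\notin\pi\Q$, so that $\Delta\notin\pi\Q$. By Theorem \ref{thm:A}(1) there are $L_j\uparrow\infty$ and $E_j\to V$ with $L_j\gamma(E_j)-\tau_j\to0$ and $\mathrm d(\xi_{L_j}^{E_j},\Sc^*_{\tau_j})\to0$. Theorem \ref{thm:A} along this sequence gives $\Sc^*_{\tau_j}\to\Sc^*_\tau$.

By compactness it now suffices to consider $E_L\to E_0\in K$ with $L\gamma(E_L)\to\tau\in[0,\infty]$. If $E_0$ is critical, use Theorem \ref{thm:A}. If $E_0$ is regular, then $\gamma$ is positive and continuous at $E_0$ \cite{BL,FK}. So $\tau=\infty$, and Theorem \ref{thm:B}(2) applies.
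\end{proof}

\section{Sharpness: the LES is not Poisson at exceptional energies}\label{sec:sharp}

Critical energies give clock limits. To finish the proof of Theorem \ref{thm:B}(2), we assume that $\xi_L^{E_0}$ converges to $\Sc_\infty^*$ at an exceptional $E_0\in\Sigma^\circ$ and derive a contradiction. The IDS at some energies of this kind is studied in \cite{DS,DMSS}. We need only rough bounds, and we prove them below.

Write $N_\pm(\varepsilon)=|N(E_0\pm\varepsilon)-N(E_0)|>0$. Let $n_\pm(\varepsilon)$ be the number of eigenvalues of the box between $E_0$ and $E_0\pm\varepsilon$.

\subsection{Classification and comparison}

\begin{lemma}
Up to a conjugation in $\SL$, the signs of the matrices and the labeling of the polymers, the matrices $T_\sigma=T_\sigma^{E_0}$ are of one of three types.
\begin{enumerate}
\item[(I)] Each is diagonal or antidiagonal. If both are diagonal, then $T_\sigma=\diag(e^{s_\sigma},e^{-s_\sigma})$ with $s_+s_-<0$.
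\item[(II)] $T_\sigma=\left(\begin{smallmatrix}1&b_\sigma\\0&1\end{smallmatrix}\right)$ with $(b_+,b_-)\ne0$.
\item[(III)] $T_+=I$ and $T_-$ is hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
A noncompact group cannot preserve a finite set of three or more lines. If no line is fixed, a pair is exchanged, and we have type (I). Otherwise place a fixed line at $\infty$. Then $T_\sigma$ acts on the projective line by an increasing affine map $z\mapsto z+g_\sigma(z)$.

Suppose that $g_+(z_0)g_-(z_0)>0$ for some $z_0$. Then both maps send an arc with endpoints $z_0$ and $\infty$ into itself, moving $z_0$ strictly inward. By monotonicity in $E$, the arc stays invariant for $E$ close to $E_0$ on one side. On that side $D_k$ is bounded, so $N$ is constant. This contradicts $E_0\in\Sigma^\circ$.

Hence $g_+g_-\le0$ everywhere. Either both functions are constant, which is type (II), or they have a common zero. In the latter case the matrices are diagonal with $s_+s_-\le0$, which is type (I) or (III).
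\end{proof}

Let $A(t)=A^{E_0}_{2\lfloor t\rfloor}$, and let $\phi^\lambda$ solve
\[
\phi'=\lambda|A(t)e^{i\phi}|^2,\qquad\phi(0)=0 .
\]
Let $T^E$ be the transfer matrix of a pair of polymers, so that $Q>0$ in \eqref{eq:Q}. For small $\varepsilon$, the matrix $(T^{E_0})^{-1}T^{E_0\pm\varepsilon}$ turns every direction by an angle between $\pm c_0\varepsilon$ and $\pm C_0\varepsilon$, with $c_0,C_0>0$ fixed. By \eqref{eq:osc}, the equation for $\phi^\lambda$ acts over $[k,k+1]$ as $A(k)^{-1}e^{i\lambda}A(k)$. By induction, $(F^{E_0}_{0,2k})^{-1}F^{E_0\pm\varepsilon}_{0,2k}(0)$ lies between $\phi^{\pm c_0\varepsilon}(k)$ and $\phi^{\pm C_0\varepsilon}(k)$. With $k=\lfloor\nu/2\rfloor$, \eqref{eq:osc} and \eqref{eq:ev} give
\begin{equation}\label{eq:comp}
|\phi^{\pm c_0\varepsilon}(k)|-C\le\pi n_\pm(\varepsilon)\le|\phi^{\pm C_0\varepsilon}(k)|+C .
\end{equation}

For any $k$, if $|\phi^{\pm c_0\varepsilon}(k)|\ge2\pi$, then $D_{2k}(\theta)\ge\pi$ for every $\theta$. Each block with this property raises $\lfloor D/\pi\rfloor$ by at least one. Hence
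\begin{equation}\label{eq:low}
2k\bar L\,N_\pm(\varepsilon)\ge\Pp\bigl(|\phi^{\pm c_0\varepsilon}(k)|\ge2\pi\bigr).
\end{equation}

\subsection{Type (I): an approximate reflection symmetry}
Here $|A(t)e^{i\phi}|^2=e^{2S(t)}\cos^2\phi+e^{-2S(t)}\sin^2\phi$ for a walk $S$ with bounded steps. This is even in $\phi$, so $\phi^{-\lambda}=-\phi^\lambda$. With $K=C_0/c_0$, \eqref{eq:comp} gives the deterministic bound
\[
n_+(K\varepsilon)\ge n_-(\varepsilon)-C_1 .
\]
Suppose that $N_+(K\varepsilon)/N_-(\varepsilon)$ is bounded along a sequence $\varepsilon\to0$, and take $L=\lceil1/N_-(\varepsilon)\rceil$. The Poisson limit gives positive probability to $n_-(\varepsilon)>C_1$ together with $n_+(K\varepsilon)=0$, which is impossible. So the ratio tends to infinity, and likewise with the signs exchanged. Thus $N_+(K^2\varepsilon)/N_+(\varepsilon)\to\infty$, and $N_+$ vanishes faster than every power of $\varepsilon$.

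This contradicts the bound
\begin{equation}\label{eq:poly}
N_\pm(\varepsilon)\ge\varepsilon^C\qquad(\varepsilon\text{ small}),
\end{equation}
which we now prove for all matrices of type (I). Let $\lambda=c_0\varepsilon$ and $e^{2h}=2/\lambda$. While $S\ge h$ we have $(\tan\phi)'\ge2$. So a unit of time carries $\phi\ge j\pi-\pi/4$ to $\phi\ge j\pi+\pi/4$. Similarly, a unit of time with $S\le-h$ carries it on to $j\pi+3\pi/4$. Five such alternating visits give $\phi\ge2\pi$.

Some word of length $O(h)$ produces these visits. If both matrices are diagonal, use runs of the two signs. Otherwise, by noncompactness, one of $T_+$, $T_-$, $T_+T_-$ is diagonal and hyperbolic. Its powers move $S$ linearly, and an antidiagonal letter reverses the direction. The word has probability at least $e^{-Ch}$, so \eqref{eq:low} gives \eqref{eq:poly}.

\subsection{Type (II): too few clusters}
Now $A(t)=\left(\begin{smallmatrix}1&B(t)\\0&1\end{smallmatrix}\right)$, where $B$ is a random walk. Let $k\to\infty$. Put $R=k$ if $\av b\ne0$ and $R=\sqrt k$ otherwise, and let $\varepsilon=1/(kR)$. Then $\tilde B(t)=B(kt)/R$ converges to $2\av bt$ or to a nondegenerate Brownian motion. For $\lambda=\lambda'\varepsilon$, the substitution $\cot\phi(kt)=R\cot\psi(t)$ preserves multiples of $\pi$ and gives
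\[
\psi'=\lambda'\bigl((\cos\psi+\tilde B\sin\psi)^2+R^{-2}\sin^2\psi\bigr).
\]

Choose the side $\pm$ opposite to the sign of $\av b$, or either side if $\av b=0$. Take $\lambda'=\pm c_0$, $R=\infty$ and $\tilde B(t)=\mp at$ with $a>0$. Then $y=-\cot\psi-\tilde B$ solves $y'=\pm(c_0y^2+a)$, so $\psi$ is unbounded. Solutions depend continuously on $\tilde B$ and $R^{-1}$, and Wiener measure has full support. Hence $|\psi(t_0)|\ge2\pi$ with probability bounded below, for some fixed $t_0$. By \eqref{eq:low}, $N_\pm(\varepsilon)\ge c/k$.

Take $L=\lfloor tk\rfloor$ with $t$ small. For each fixed $j$, the Poisson limit gives
\[
\liminf_k\Pp(n_\pm(\varepsilon)\ge j)\ge c_jt^j .
\]
Fix $j$ large. By \eqref{eq:comp}, the event $n_\pm(\varepsilon)\ge j$ forces $|\psi(t)|\ge\pi$ for $\lambda'=\pm C_0$. This requires $C_0t\,(2+\max_{[0,t]}\tilde B^2)\ge\pi$. The limiting probability of that is $O(e^{-c/t})$, a contradiction as $t\to0$.

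\subsection{Type (III): eigenvalues come in pairs}
Write $p=p_+$ and $q=p_-$. As $T_+=I$, we have $L_+\ge2$. So $T_+^E=\exp((E-E_0)JQ(E))$ with $Q(E)>0$ analytic. In a frame depending continuously on $E$, this is a rotation by an angle $\eta(E)\sim c(E-E_0)$.

For $E\neq E_0$ use the coordinate $y=(\theta-a)/\eta$, where $a$ is the attracting direction of $T_-^E$. The circle has length $\ell'=\pi/|\eta|$. The repelling direction is at some $\ell\in(0,\ell')$ comparable to $\ell'$. A plus sign acts by $y\mapsto y+1$. A minus sign acts by an increasing map $g$ that fixes $0,\ell,\ell'$. For some $c_1\in(0,1)$ independent of $E$, it satisfies
\begin{align*}
g(y)&\le y-c_1\min(y,\ell-y)&&\text{on }[0,\ell],\\
g(y)&\ge y+c_1\min(y-\ell,\ell'-y)&&\text{on }[\ell,\ell'] .
\end{align*}
Call the passage from one multiple of $\ell'$ to the next a \emph{lap}. Then $n_\pm(\varepsilon)$ is the number of laps in the box up to $O(1)$, and $\bar LN_\pm(\varepsilon)$ is their rate. For each large integer $\ell$, choose $\varepsilon_\pm$ giving this value of $\ell$ on the two sides of $E_0$. We claim that
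\begin{equation}\label{eq:lif}
N_\pm(\varepsilon_\pm)\le Cp^\ell .
\end{equation}

A lap starts with $y<1$. Until it reaches $\ell$, it is dominated by an integer chain started at $1$. This chain jumps to $y+1$ with probability $p$ and to $y-k(y)$ with probability $q$, where $k(y)=\lfloor c_1\min(y,\ell-y)\rfloor$. Let $h(y)$ be its mean passage time from $0$ to $y$, and let $t(y)=h(y+1)-h(y)\ge1$. Conditioning on the first step gives
\begin{equation}\label{eq:rec}
p\,t(y)=1+q\bigl(h(y)-h(y-k(y))\bigr).
\end{equation}

Fix an integer $j\ge2p/q$, and $y_0$ such that $k(y)\ge2j$ on $[y_0,\ell-y_0]$. Cut $[y_0-j,\ell-y_0]$ into blocks of $j$ integers. By \eqref{eq:rec}, each $t(y)$ in a block is at least $q/p$ times the sum of $t$ over the preceding block. So the block sums at least double. Since $h(y_0)$ is bounded independently of $\ell$, we get
\[
h(y')\le C\,2^{-(y-y')/j}h(y)\qquad(0\le y'\le y\le\ell).
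\]
Hence $\sum_{0<y<\ell}h(y-k(y))/h(y)\le C$. By \eqref{eq:rec} again,
\[
p\,\frac{h(y+1)}{h(y)}\ge1-q\,\frac{h(y-k(y))}{h(y)}\ge p .
\]
Multiplying these inequalities gives $h(\ell)\ge cp^{-\ell}$. The lap durations dominate iid variables of mean $h(\ell)-h(1)$, which proves \eqref{eq:lif}.

Now consider the following pattern: a minus sign; then $\ell+1$ plus signs; then $\ell$ signs of which at least $q\ell/2$ are minus; then a plus sign. Starting from $y\ge0$, the run gives $y\ge\ell+1$. The next $O(\log\ell)$ minus signs give $y\ge\ell'-1$, and the final sign completes the lap. So disjoint occurrences of the pattern each produce a lap on \emph{both} sides of $E_0$.

At a given position, the pattern has probability between $cp^\ell$ and $p^\ell$. Two different positions have joint probability at most $p^{2\ell}$, since their runs cannot overlap. Take $L=\lfloor p^{-\ell}\rfloor$ and a large fixed $k$. Split the first $\lfloor L/\max L_\pm\rfloor$ polymers into $k$ almost equal parts. By Bonferroni's inequality, each part contains the pattern with probability at least $c/k$. Together with \eqref{eq:lif}, this gives
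\[
\liminf_{\ell\to\infty}\Pp\bigl(\xi_L^{E_0}([-C,C])\ge2k-C_2\bigr)\ge(c/k)^k ,
\]
where $c$, $C$ and the integer $C_2$ do not depend on $k$. For the Poisson process, this probability is at most $(2C)^{2k-C_2}/(2k-C_2)!$, which is smaller for large $k$. This contradiction completes the proof of Theorem \ref{thm:B}. \qed

\end{document}
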